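\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}

\newcommand{\IIi}{$\mathrm{II}_1$ }
\newcommand{\nm}[1]{\|#1\|_2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\dit}{d_{\infty,2}}
\newcommand{\Aa}{\mathcal A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Puk}{Puk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\aff}{aff}

\title{Paths of singular masas with prescribed Puk\'anszky invariant in separable \IIi factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

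\begin{document}
\maketitle

\begin{abstract}
Sinclair and White found a continuous path of pairwise non-conjugate singular masas with Puk\'anszky invariant $\{1\}$ in the hyperfinite \IIi factor. We show that such a path exists in every separable \IIi factor in which the value $\{1\}$ occurs, and that the same holds for every set containing $\infty$ in every separable \IIi factor. For these values any two singular masas with the given invariant are joined by a path of this kind, only the endpoints being possibly conjugate.

If the factor has a Cartan masa, or has property $\Gamma$ and a masa with invariant $\{1\}$, then every non-empty subset of $\mathbb N\cup\{\infty\}$ is the Puk\'anszky invariant along a continuous path of pairwise non-conjugate singular masas.
\end{abstract}

\section{Introduction}
Following Dixmier \cite{Dix}, a maximal abelian self-adjoint subalgebra (masa) $A$ of a \IIi factor $N$ is called \emph{Cartan} when the unitaries normalising it generate $N$, and \emph{singular} when they all lie in $A$. Two masas are \emph{conjugate} if an automorphism of $N$ carries one onto the other. Puk\'anszky \cite{Puk} attached to $A$ a non-empty set $\Puk(A)\subset\mathbb N\cup\{\infty\}$ which depends only on its conjugacy class, and $A$ is \emph{simple} if $\Puk(A)=\{1\}$. This invariant is far from complete. Neshveyev and St{\o}rmer \cite{NS} gave two non-conjugate simple singular masas in the hyperfinite factor $R$. Sinclair and White \cite[Theorem 5.1]{SW} then gave a path $t\mapsto A(t)$ of them, continuous in the metric $\dit$, whose points are distinguished by an invariant $\Gamma(A(t))=t$ defined through centralising sequences.

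Several later results bear on other factors and other values. White \cite{W} realised every non-empty set $E$ as a Puk\'anszky invariant in each McDuff factor with a simple masa, and every $E$ containing $\infty$ in each McDuff factor. When $E$ has at least two elements, that construction can be varied to give uncountably many conjugacy classes. In the free group factors Mukherjee \cite{M}, building on \cite{DSS}, found uncountably many conjugacy classes of singular masas for each $E$ containing $\infty$. Popa proved that every separable \IIi factor has a singular masa with invariant $\{\infty\}$ \cite{PCoarse}, and that a factor with a simple masa has uncountably many simple singular masas, no two of which can be intertwined inside the factor \cite{PMasa}. The last result concerns inner conjugacy, and does not separate the masas up to automorphisms. Our main result, given in a more precise form as Theorem \ref{Main}, is as follows.

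\begin{thm}\label{Intro}
Let $N$ be a separable \IIi factor and $E$ a non-empty subset of $\mathbb N\cup\{\infty\}$. Suppose that at least one of the following holds:
\begin{enumerate}[(a)]
\item $E=\{1\}$ and $N$ has a simple masa;
\item $\infty\in E$;
\item $N$ has a Cartan masa;
\item $N$ has property $\Gamma$ and a simple masa.
\end{enumerate}
Then $N$ contains a $\dit$-continuous path of pairwise non-conjugate singular masas, each with Puk\'anszky invariant $E$.
\end{thm}

The hypothesis in (a) is clearly necessary, so we obtain the path of \cite{SW} in every factor where it could exist. These include the strongly solid factors of \cite{KV}, which have neither Cartan masas nor non-trivial centralising sequences. Cases (c) and (d) determine the range of the Puk\'anszky invariant without the McDuff hypothesis of \cite{W}. For example, all values occur in the factor of any free ergodic probability measure preserving action of a countably infinite group. Some hypothesis on $N$ is needed here, as $\sup\Puk(A)=\infty$ for masas in free group factors \cite{Dyk}.

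When $E=\{1\}$ or $\infty\in E$ we can also prescribe the endpoints (Theorem \ref{Connected}). In particular, in every separable \IIi factor the singular masas with such an invariant form a path connected space. It is natural to ask whether \emph{every} value attained in an arbitrary factor is attained along a path as in Theorem \ref{Intro}. We do not settle this outside cases (a)--(d).

Our masas are limits of finite dimensional algebras, as in \cite{PMasa}. Since centralising sequences need not exist, we tell them apart by the rate at which their left-right measures (see \cite{NS,DSS,M}) concentrate on finite unions of rectangles of small area. Section \ref{Prelim} fixes notation, and section \ref{Unrel} describes this invariant and the passage from two masas to a path. Section \ref{Quiet} gives the inductive framework. It is applied to simple masas in section \ref{Simple} and to arbitrary values in section \ref{Values}. The main theorems are deduced in section \ref{Paths}.

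\section{Preliminaries}\label{Prelim}
All \IIi factors, other than ultrapowers, are separable. We write $\tr$ for the normalised trace on $N$, $J$ for the conjugation $x\mapsto x^*$ of $L^2(N)$, and $\E_B$ for the trace-preserving expectation onto a subalgebra $B$. Distances between vectors refer to $\nm{\cdot}$, and
$$
\dit(A,B)=\sup\{\nm{\E_A(x)-\E_B(x)}:x\in N,\ \|x\|\leq1\}.
$$
For an abelian subalgebra $B$ put $H_B=L^2(N)\ominus L^2(B'\cap N)$.

Let $A$ be a masa. The projection onto $H_A$ lies in $\Aa=(A\cup JAJ)''$, and $\Puk(A)$ is the set of multiplicities of $\Aa$ on $H_A$. The \emph{mixed invariant} $\Puk(A,B)$ of two masas is the set of multiplicities of $(A\cup JBJ)''$ on $L^2(N)$ \cite[Section 2]{W}. It is symmetric, is unchanged if either masa is conjugated by a unitary, and has $\Puk(A,A)=\Puk(A)\cup\{1\}$. The diagonal masa $A\oplus B$ of $\mathbb M_2(N)$ satisfies
\begin{equation}\label{Sum}
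\Puk(A\oplus B)=\Puk(A)\cup\Puk(B)\cup\Puk(A,B).
\end{equation}
A \emph{corner} of $A$ is an inclusion $Ar\subset rNr$, where $r\in A$ is a non-zero projection. Its invariant is contained in $\Puk(A)$, and it is singular if $A$ is.

The number $\Gamma(A)$ of \cite{SW} is the supremum of $\tr(r)$ over the corners such that $Ar$ contains a non-trivial bounded centralising sequence of $rNr$. If there are no such corners then $\Gamma(A)=0$ and $A$ is \emph{totally non-$\Gamma$}. If $Ar$ contains such a sequence and $A(1-r)$ is totally non-$\Gamma$, then $\Gamma(A)=\tr(r)$ \cite[Lemma 4.2]{SW}.

A \emph{partition} is a finite dimensional abelian unital $*$-subalgebra $P$ of $N$. Its minimal projections are its \emph{atoms}, and a larger partition is a \emph{refinement}. The space $H_P$ is the sum of the non-zero spaces $pL^2(N)q$ over distinct atoms $p,q$. Every partition lies in some unitary conjugate of any given masa. A \emph{labelling} of $P$ by a finite set $\Sigma$ is a family $S=(s_\alpha)_{\alpha\in\Sigma}$ of projections in $P'\cap N$, with sum $1$, such that $\tr(ps_\alpha)=\tr(p)/|\Sigma|$ for all $p\in P$. We write $P\vee S$ for the refinement it generates.

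We need two theorems of Popa. The first is a special case of \cite[Theorem 0.1]{PInd}.

\begin{thm}\label{Free}
The ultrapower of a \IIi factor $N$ along a free ultrafilter on $\mathbb N$ contains a diffuse abelian subalgebra which is free from $N$.
\end{thm}

A $B_1$-$B_2$ bimodule is \emph{coarse} if the two actions extend to a normal representation of $B_1\overline\otimes B_2^{\mathrm{op}}$.

\begin{thm}\label{Coarse}
Given masas $B_1,\dots,B_l$ in $N$, there is a hyperfinite \IIi subfactor $R\subset N$ such that $L^2(N)\ominus L^2(R)$ is a coarse $R$-$R$ bimodule and $L^2(N)$ is a coarse $R$-$B_i$ bimodule for each $i$.
\end{thm}

For $l=1$ this is contained in \cite[Theorem 1.1]{PCoarse}, which also allows $R$ to be placed inside any given irreducible subfactor. Such an $R$ is itself irreducible, so the general case follows by repetition.

\section{Unrelated masas}\label{Unrel}
The following invariant is modelled on $\Gamma$.

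\begin{dfn}
Two masas, possibly in different factors, are \emph{unrelated} if no corner of one is isomorphic, as an inclusion, to a corner of the other. For masas $A$ and $C$, let $\Gamma_C(A)$ be the supremum of $\tr(r)$ over the corners $Ar$ which are isomorphic to a corner of $C$, with $\sup\emptyset=0$.
\end{dfn}

For fixed $C$, the number $\Gamma_C(A)$ is a conjugacy invariant of $A$. As in \cite{SW}, paths are obtained by exchanging a growing corner of one masa for a corner of another.

\begin{lem}\label{Slide}
Any masas $A_0,A_1$ in $N$ are joined by a path $(A(t))_{0\leq t\leq1}$ of masas with $\dit(A(s),A(t))=O(|s-t|^{1/2})$, such that $A(t)\subset N$ is isomorphic to the corner of $A_0\oplus A_1$ given by a projection $r_t^0\oplus r_t^1$ with $\tr(r_t^0)=1-t$ and $\tr(r_t^1)=t$.
\end{lem}
\begin{proof}
Choose decreasing projections $r^0_t\in A_0$ and increasing projections $r^1_t\in A_1$ with these traces. Put $A=A_0\oplus A_1$ and $r_t=r_t^0\oplus r_t^1$, and identify $N$ with $r_1\mathbb M_2(N)r_1$. It suffices to find unitaries $u_t\in\mathbb M_2(N)$ with $u_tr_tu_t^*=r_1$ and $\nm{u_s-u_t}=O(|s-t|^{1/2})$, where $u_0$ is the flip and $u_1=1$. Indeed, we may then take $A(t)=u_tAr_tu_t^*$, whose expectation is $x\mapsto u_t\E_A(u_t^*xu_t)u_t^*$.

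For all $s,t$ there is a self-adjoint unitary $w_{s,t}$ exchanging $r_s$ and $r_t$ with $\nm{w_{s,t}-1}\leq2|s-t|^{1/2}$. Suppose that $u_t$ has been defined at the multiples of $4^{-n}$, with consecutive values at most $D_n$ apart. For consecutive multiples $a<b$, the unitary $g=u_bw_{a,b}u_a^*$ commutes with $r_1$. Put
$$
u_t=(g^{1/4})^ju_aw_{a,t}\qquad(t=a+j4^{-n-1},\ 0\leq j\leq4),
$$
using the principal fourth root. This agrees with the old values at $a$ and $b$, and $u_tr_tu_t^*=r_1$. Since $\nm{g^{1/4}-1}\leq\frac\pi8\nm{g-1}$, we may take $D_{n+1}=\frac\pi8(D_n+2^{1-n})+2^{2-n}$. As $\pi/8<1/2$, this gives $D_n=O(2^{-n})$. Summing over scales yields the required estimate at the $4$-adic rationals, and $u_t$ extends to $[0,1]$ by completeness.
\end{proof}

Let $r\in A(t)$ correspond to $0\oplus r^1_t$. If $A_0$ is unrelated to $C$, then every corner of $A(t)$ isomorphic to a corner of $C$ lies under $r$. Hence, in this case,
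\begin{equation}\label{GammaC}
\Gamma_C(A(t))=\begin{cases}t&\text{if }A_1=C,\\0&\text{if $A_1$ is unrelated to $C$.}\end{cases}
\end{equation}

We now give a test for unrelatedness.

\begin{dfn}
A \emph{tile} for an abelian algebra $A\subset N$ is a sum $z=\sum_{i=1}^Mp_iJq_iJ$ of mutually orthogonal projections, where $p_i,q_i$ are projections in $A$. It has \emph{size} at most $M$ and \emph{area} $\sum_i\tr(p_i)\tr(q_i)$. If $A$ is a masa, then $\xi\in H_A$ is \emph{sparse} if for every $\eps>0$ there is a tile $z$ of area less than $\eps$ with $\nm{\xi-z\xi}<\eps$. Given positive integers $k_n\to\infty$ and $M_n$, we say that $A$ \emph{avoids} $(k_n,M_n)$ if every sequence of tiles $y_n$ of area $O(1/k_n)$ and size at most $M_n$ tends strongly to $0$ on $H_A$.
\end{dfn}

Since $N$ is a factor, tiles correspond bijectively to projections in the algebraic tensor product $A\otimes A$, and area is the product trace. The sparse vectors form a closed set, invariant under scalars.

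\begin{lem}\label{Tiles}
Let $B$ and $C$ be masas.
\begin{enumerate}
\item There are tiles $z_k$ for $B$, of area at most $1/k$, with $z_k\xi\to\xi$ for all sparse $\xi$.
\item Suppose that $B$ has tiles $z_n$ of area $O(1/k_n)$ and size at most $M_n$, with $z_n\xi\to\xi$ for all sparse $\xi$. If $C$ avoids $(k_n,M_n)$ and each corner of $C$ has a non-zero sparse vector, then $B$ and $C$ are unrelated.
\end{enumerate}
\end{lem}
\begin{proof}
For 1, take a dense sequence $(\xi_i)$ of sparse vectors. For $i\leq k$ choose a tile of area at most $k^{-2}$ which moves $\xi_i$ by at most $1/k$, and let $z_k$ be the supremum of these $k$ tiles.

For 2, an isomorphism of a corner $Br$ onto a corner of $C$ scales the trace by a constant. It therefore preserves sparseness, and carries $z_nrJrJ$ to tiles $y_n$ for $C$ of area $O(1/k_n)$ and size at most $M_n$. Then $y_n\eta\to\eta$ for a non-zero $\eta\in H_C$, a contradiction.
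\end{proof}

\section{Quiet refinements}\label{Quiet}
To obtain avoidance we shall refine partitions in such a way that the new information on the left of a vector is only weakly correlated with the new information on the right. The next definition is designed so that such bounds can be accumulated, in the manner of Witsenhausen's theorem on maximal correlation \cite{Wit}.

\begin{dfn}
For $\xi\in L^2(N)$ and self-adjoint $a,b\in N$ put
$$
\Phi_\xi^\theta(a,b)=2\ip{a\xi b}{\xi}-\theta\nm{a\xi}^2-\theta\nm{\xi b}^2 .
$$
An inclusion $P\subset Q$ of abelian algebras is \emph{$(\rho,\delta)$-quiet} for a set $X\subset H_P$ if
$$
\Phi^\theta_\xi(a,b)\leq\Phi^\theta_\xi(\E_P(a),\E_P(b))+\delta
$$
for all $\xi\in X$, all $\theta\in[\rho,1]$ and all self-adjoint contractions $a,b\in Q$. We abbreviate $(\eps,\eps)$-quiet to \emph{$\eps$-quiet}.
\end{dfn}

When inclusions are composed, the errors $\delta$ add and the largest $\rho$ is retained. A \emph{coupling} on a finite set $\Sigma$ is a probability measure $\pi$ on $\Sigma^2$ with uniform marginals. Its \emph{correlation} is the norm of the form $\int\phi(\alpha)\psi(\beta)\,d\pi$ on the real mean zero functions in $L^2(\Sigma)$, where $\Sigma$ has the uniform probability measure.

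\begin{lem}\label{Criterion}
Let $S$ be a labelling of $P$ and let $\xi\in H_P$. Suppose that there are couplings $\pi_{p,q}$ of correlation at most $\rho$, indexed by pairs of distinct atoms, with
$$
\sum_{p\neq q}\sum_{\alpha,\beta}\Big|\nm{s_\alpha p\xi qs_\beta}^2-\pi_{p,q}(\alpha,\beta)\nm{p\xi q}^2\Big|\leq\delta .
$$
Then $P\subset P\vee S$ is $(\rho,4\delta)$-quiet for $\xi$.
\end{lem}
\begin{proof}
Write $a=\sum a_p(\alpha)ps_\alpha$ and $b=\sum b_q(\beta)qs_\beta$. Then $\Phi^\theta_\xi(a,b)$ is the sum of the numbers $2a_p(\alpha)b_q(\beta)-\theta a_p(\alpha)^2-\theta b_q(\beta)^2$, of modulus at most $4$, with weights $\nm{s_\alpha p\xi qs_\beta}^2$. Up to an error $4\delta$ it is therefore
$$
\Phi^\theta_\xi(\E_P(a),\E_P(b))+\sum_{p\neq q}\nm{p\xi q}^2\big(2\,\mathrm{Cov}_{\pi_{p,q}}(a_p,b_q)-\theta\,\mathrm{Var}(a_p)-\theta\,\mathrm{Var}(b_q)\big).
$$
Each term of the last sum is non-positive when $\theta\geq\rho$.
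\end{proof}

\begin{lem}\label{Indep}
Given a partition $Q$ and $h\geq2$, there is a sequence of labellings $G=(g_1,\dots,g_h)$ of $Q$ along which $g_i\to1/h$ weakly and
\begin{equation}\label{Indep1}
\ip{g_i\xi g_j}{\eta}\to h^{-2}\ip\xi\eta\qquad(\xi,\eta\in L^2(N)\ominus Q).
\end{equation}
\end{lem}
\begin{proof}
Suppose first that $Q=\mathbb C$. By Theorem \ref{Free}, the ultrapower contains $h$ orthogonal projections of trace $1/h$ which are free from $N$. For $x,y\in N$ of trace zero they satisfy $\tr(g_ix)=0$ and $\tr(g_ixg_jy^*)=h^{-2}\tr(xy^*)$. Lift them to labellings and pass to a subsequence, using separability.

In general, take such a sequence $(g_i^q)$ in $qNq$ for each atom $q$, and put $g_i=\sum_qg_i^q$. Let the indices of these sequences tend to infinity one after another. Then $\ip{g_i^q\xi g_j^{q'}}\eta$ has iterated limit $h^{-2}\ip{q\xi q'}\eta$, by the first case if $q=q'$ and by weak convergence otherwise. A diagonal choice completes the proof.
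\end{proof}

As $Q$ is finite dimensional, it follows that for $\xi\in H_Q$ we have
\begin{equation}\label{Indep2}
\ip{a\xi b}\xi-\ip{\E_Q(a)\xi\E_Q(b)}\xi\to0,
\end{equation}
uniformly over contractions $a,b\in Q\vee G$.

\begin{lem}\label{Generic}
Let $P\subset Q$ be partitions, let $Y\subset N$ and $X\subset N\cap H_P$ be finite, and let $\eps>0$. If $h$ is large and $G$ is far enough along the sequence of Lemma \ref{Indep} for $Q$, then $P_1=P\vee G$ has the following properties.
\begin{enumerate}
\item $\nm{\E_{P_1'\cap N}(y)-\E_Q(y)}<\eps$ for $y\in Y$.
\item There is a unitary $u\in P_1$ with $\nm{\E_{P_1}(xux^*)}<\eps$ for $x\in X$.
\item $P\subset P_1$ is $\eps$-quiet for $X$.
\end{enumerate}
\end{lem}
\begin{proof}
For $y_0=y-\E_Q(y)$ we have $\nm{\E_{P_1'\cap N}(y_0)}^2\leq\sum_i\nm{g_iy_0g_i}^2\to\nm{y_0}^2/h$. As $Q\subset P_1'$, this gives 1. For 2, let $u=\sum_j\lambda^jg_j$, where $\lambda$ is a primitive $h$-th root of unity. For each atom $p$ of $P$ we get $\tr(pg_ixux^*)=\sum_j\lambda^j\nm{g_ipxg_j}^2\to0$. Part 3 follows from (\ref{Indep1}) and Lemma \ref{Criterion}, using the product coupling.
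\end{proof}

\begin{notn}\label{Chain}
Fix a $\nm\cdot$-dense sequence $(x_i)$ in the unit ball of $N$. Given partitions $P_1\subset\dots\subset P_n$, put
$$
X_n=\{x_i-\E_{P_j'\cap N}(x_i):i,j\leq n\}\subset N\cap H_{P_n}.
$$
Let $\lambda_n$ be the least trace of an atom of $P_n$, and let $k_n=\lceil n\lambda_n^{-2}\rceil$. Once positive integers $M_1,\dots,M_n$ have been chosen, put $\eps_n=\min(\eps_{n-1}/2,1/(nM_n))$, with $\eps_0=1$.
\end{notn}

\begin{lem}\label{Limit}
Let $(P_n)$ be an increasing chain of partitions and $f\in P_1$ a non-zero projection. Suppose that for each $n$:
\begin{enumerate}[(i)]
\item $\dist(\E_{P_{n+1}'\cap N}(x_i),P_{n+1})\leq\eps_n$ for $i\leq n$;
\item some unitary $u_n\in P_{n+1}$ has $\nm{\E_{P_{n+1}'\cap N}(xu_nx^*)}\leq\eps_n$ for all $x\in X_n$;
\item $P_n\subset P_{n+1}$ is $\eps_n$-quiet for $fX_nf$.
\end{enumerate}
Then $A=(\bigcup_nP_n)''$ is a singular masa, and the corner $Af$ is totally non-$\Gamma$ and avoids $(k_n,M_n)$.
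\end{lem}
\begin{proof}
The expectations $\E_{P_n'\cap N}$ converge pointwise to $\E_{A'\cap N}$, so $A$ is a masa by (i). For any contraction $w$, the element $x=w-\E_A(w)$ is a $\nm\cdot$-limit of elements of the bounded set $\bigcup_nX_n$. Thus multiples of this set are dense in $H_A$, and (ii) gives $\nm{\E_A(xu_nx^*)}\to0$. If $w$ is a unitary normalising $A$, then
$$
wu_nw^*=\E_A(wu_nw^*)=\E_A(w)u_n\E_A(w)^*+\E_A(xu_nx^*).
$$
Hence $\nm{\E_A(w)}\geq1$, and $w\in A$.

Let $\xi\in fX_nf$, so that $\nm\xi\leq1$. By composing (iii) and passing to the limit, $P_n\subset A$ is $(\eps_n,2\eps_n)$-quiet for $\xi$. Taking $\theta=\eps_n$ and using both $a$ and $-a$, we obtain
\begin{equation}\label{Cut}
\big|\ip{a\xi b}\xi-\ip{\E_{P_n}(a)\xi\E_{P_n}(b)}\xi\big|\leq2\eps_n
\end{equation}
for self-adjoint contractions $a,b\in A$. A projection $p\in A$ has $\E_{P_n}(p)\leq\tr(p)/\lambda_n$. So a tile $y_n$ of size at most $M_n$ and area $O(1/k_n)$ satisfies
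$$
\nm{y_n\xi}^2\leq\lambda_n^{-2}O(1/k_n)+2M_n\eps_n=O(1/n).
$$
As the sets $X_n$ increase, $Af$ avoids $(k_n,M_n)$.

By (\ref{Cut}) and density, $\ip{a_i\xi a_i}\xi\to0$ for every $\xi\in fH_Af$ and every weakly null sequence of self-adjoint contractions $a_i\in A$. Suppose that a corner $Ar$ with $r\leq f$ contained a non-trivial centralising sequence. We could take it to consist of self-adjoint contractions $a_i$ of trace zero, with $\tr(a_i^2)\to c\tr(r)>0$. Since $rNr$ is a factor, $a_i\to0$ and $a_i^2\to cr$ weakly. Then $\ip{a_i\xi a_i}\xi\to c\nm\xi^2$ for all $\xi$ in the non-zero space $rH_Ar$, a contradiction.
\end{proof}

\section{Simple masas}\label{Simple}
We follow the local approach to simple masas introduced in \cite{PMasa}. For a finite set $W\subset L^2(N)$, abelian algebras $B$ and $C$, a vector $w$ and a partition $P$, put
\begin{align*}
\df_W(B,C)&=\inf_{\zeta\in L^2(N)}\sum_{w\in W}\dist(w,\Span B\zeta C)^2,\\
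\aff_w(P)&=\sum_{p,q}(\tr(p)\tr(q))^{1/2}\nm{pwq},
\end{align*}
the last sum being over the atoms of $P$. Both quantities decrease as the algebras grow, and $|\aff_w(P)-\aff_{w'}(P)|\leq\nm{w-w'}$.

The first quantity detects multiplicity one. Suppose that $\df_W(B,C)=0$ for all finite subsets $W$ of a total set in a $B$-$C$ sub-bimodule $H$. The same is then true for all finite $W\subset H$. If $H$ did not have multiplicity one, it would contain unit vectors $\eta_1,\eta_2$ which are orthogonal and of equal length in every fibre of its disintegration. A cyclic sub-bimodule has fibres of dimension at most one, so $\df_{\{\eta_1,\eta_2\}}(B,C)\geq1$. Thus $H$ has multiplicity one.

The second quantity detects sparseness. If $z$ is the sum of those $pJqJ$ with $\nm{pwq}^2\geq\tr(p)\tr(q)$, then both the area of $z$ and $\nm{w-zw}^2$ are at most $\aff_w(P)$.

\begin{lem}\label{Resolve}
Let $B$ be a simple masa, $P$ a partition and $W\subset L^2(N)$ a finite set. There are refinements $Q$ of $P$ for which $\df_W(Q,Q)$, $\df_W(B,Q)$ and the $\aff_w(Q)$ with $w\in W$ are all arbitrarily small.
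\end{lem}
\begin{proof}
Let $C\supset P$ be a unitary conjugate of $B$. Both $(C\cup JCJ)''$ and $(B\cup JCJ)''$ have multiplicity one on $L^2(N)$, so they have cyclic vectors. A large enough partition in $C$ therefore makes the first two quantities small. By monotonicity it remains to treat $\aff_w$ for a single $w$.

Let $e_1,e_2$ be the diagonal matrix units of $\mathbb M_2$. There is a constant $c<1$ with
\begin{equation}\label{Haar}
\int_{U(2)}\frac12\sum_{i,j}\nm{e_iu^*yue_j}\,du\leq c\nm y\qquad(y\in\mathbb M_2).
\end{equation}
Indeed, the integrand is at most $\nm y$, with strict inequality when $y\neq0$ and $u^*yu$ is triangular, so (\ref{Haar}) follows by compactness.

Write $N=\mathbb M_2\otimes N_1$ with $P\subset N_1$. The factor $N_1$ has a simple masa, isomorphic to a corner of $B$. Given $\delta>0$, the first paragraph supplies a refinement $Q_1\subset N_1$ of $P$, a vector $\zeta\in L^2(N_1)$, and $w'\in\mathbb M_2\otimes\Span Q_1\zeta Q_1$ with $\nm{w-w'}<\delta$. For atoms $q,q'$ of $Q_1$, the vector $qw'q'$ has the form $y\otimes q\zeta q'$. Let $Q_u$ be generated by $Q_1$ and $ue_1u^*$. By (\ref{Haar}), the average of $\aff_{w'}(Q_u)$ is at most $c\aff_{w'}(Q_1)$. So $\aff_w(Q_u)\leq c\aff_w(P)+2\delta$ for some $u$. Now iterate.
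\end{proof}

These refinements need not be quiet. We make them so by applying them only under a small independent projection, and repeating this many times.

\begin{lem}\label{Erase}
Let $B$ be a simple masa and $P$ a partition, and let $X\subset N\cap H_P$ and $W\subset L^2(N)$ be finite. Put
$$
F(Q)=\df_X(Q,Q)+\df_W(B,Q)+\sum_{x\in X}\aff_x(Q).
$$
For each $\eps>0$, some refinement $Q$ of $P$ is $\eps$-quiet for $X$ and has $F(Q)<\eps$.
\end{lem}
\begin{proof}
Fix an integer $k\geq4$ with $2k^{-1/2}\leq\eps$. We claim that for every $\delta>0$ there is a refinement $P_2$ which is $(2k^{-1/2},\delta)$-quiet for $X$ and has
\begin{equation}\label{Decay}
F(P_2)\leq(1-k^{-2})F(P)+\delta .
\end{equation}
The lemma follows by applying the claim $j$ times, with $j$ large and $j\delta$ small.

On algebras containing $P$, the function $\Phi^\theta_x$ is the sum of the $\Phi^\theta_{pxp'}$ over distinct atoms $p,p'$ of $P$. So it suffices to check quietness, with a smaller error, for finitely many unit vectors $\xi=p\xi p'\in N$. Below, $\approx$ and $\lesssim$ allow additive errors which can be made as small as we wish, uniformly over elements of norm at most $16$.

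Apply Lemma \ref{Generic} to $P\subset P$, with $Y$ consisting of the $\xi\xi^*$ and $\xi^*\xi$. Together with (\ref{Indep2}), this gives a refinement $P_1$ such that
\begin{align}
&\ip{a\xi}\xi\approx\frac{\tr(ap)}{\tr(p)},\qquad\ip{\xi b}\xi\approx\frac{\tr(bp')}{\tr(p')}&&(a,b\in P_1'\cap N),\label{E1}\\
&\ip{a\xi b}\xi\approx\ip{\E_P(a)\xi\E_P(b)}\xi&&(a,b\in P_1).\label{E2}
\end{align}
Use Lemma \ref{Resolve} to find $Q\supset P_1$ with $F(Q)<\delta/2$. Finally let $g=g_1$ come from far along the sequence of Lemma \ref{Indep} for $Q$, with $h=k$, and set
$$
P_2=Qg+P_1(1-g).
$$
By (\ref{Indep2}),
\begin{equation}\label{E3}
\ip{a\xi b}\xi\approx\ip{\E_Q(a)\xi\E_Q(b)}\xi\qquad(a,b\in P_2).
\end{equation}

\emph{Quietness.} Let $a,b\in P_2$ be self-adjoint, of norm at most $2$, with $\E_P(a)=\E_P(b)=0$. Write $a=a_1g+a_0(1-g)$ with $a_1\in Q$ and $a_0\in P_1$. The element $\tilde a=\E_Q(a)-\E_{P_1}(a)$ equals $k^{-1}(a_1-\E_{P_1}(a_1))$, so
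$$
\nm{\tilde ap}\leq k^{-1}\nm{a_1p}=k^{-1/2}\nm{a_1gp}\leq k^{-1/2}\nm{ap}.
$$
Applying (\ref{E1}) to squares gives $\nm{\tilde a\xi}\lesssim k^{-1/2}\nm{a\xi}$, and also $\nm{\E_Q(a)\xi}\lesssim\nm{a\xi}$ and $\nm{\E_{P_1}(a)\xi}\lesssim\nm{a\xi}$. The same estimates hold for $b$ on the right. By (\ref{E3}) and (\ref{E2}),
$$
\ip{a\xi b}\xi\approx\ip{\tilde a\xi}{\xi\E_Q(b)}+\ip{\E_{P_1}(a)\xi}{\xi\tilde b}\lesssim2k^{-1/2}\nm{a\xi}\nm{\xi b}.
$$
So $\Phi^\theta_\xi(a,b)\lesssim0$ for $\theta\in[2k^{-1/2},1]$. Now let $a,b\in P_2$ be arbitrary self-adjoint contractions. The elements $\E_P(a)$ and $\E_P(b)$ act on $\xi$ as scalars, so (\ref{E1}) disposes of the cross terms in
$$
\Phi^\theta_\xi(a,b)\approx\Phi^\theta_\xi(\E_P(a),\E_P(b))+\Phi^\theta_\xi(a-\E_P(a),b-\E_P(b)).
$$
Quietness follows.

\emph{The estimate (\ref{Decay}).} Before choosing $g$, take nearly optimal vectors $\zeta$ and $\zeta'$ for $\df_X(P,P)$ and $\df_X(Q,Q)$, and let $\eta_x$ and $\eta_x'$ be the corresponding errors in approximating $x\in X$. Since $H_P$ is a $Q$-bimodule containing $X$, all these vectors may be taken in $H_P$. Put $z=gJgJ$. Using the vector $z\zeta'+(1-z)\zeta$ and then (\ref{Indep1}), we find that
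$$
\df_X(P_2,P_2)\leq\sum_x\big(\nm{z\eta'_x}^2+\nm{(1-z)\eta_x}^2\big)\to\sum_x\big(k^{-2}\nm{\eta'_x}^2+(1-k^{-2})\nm{\eta_x}^2\big).
$$
The same argument with $z=JgJ$, using only the weak convergence of $g$, bounds $\df_W(B,P_2)$ with $k^{-1}$ in place of $k^{-2}$. In $\aff_x(P_2)$, the pairs of atoms under $g$ contribute $k^{-2}\aff_x(Q)$ in the limit. The remaining pairs contribute at most as much as the corresponding pairs of the coarser partition $Pg+P(1-g)$, which is $(1-k^{-2})\aff_x(P)$ in the limit. These three estimates give (\ref{Decay}).
\end{proof}

\begin{prop}\label{SimpleProp}
Let $B_1,\dots,B_l$ be simple masas in $N$, where $l\geq1$. There is a simple singular masa $C$ which is unrelated to each $B_i$ and has $\Puk(B_i,C)=\{1\}$.
\end{prop}
\begin{proof}
Take tiles $z^i_k$ for $B_i$ from part 1 of Lemma \ref{Tiles}, and start with $P_1=\mathbb C$. Given $P_n$, let $M_n$ bound the sizes of the $z^i_{k_n}$. This fixes $\eps_n$. Obtain $P_{n+1}$ by $l+2$ refinements, each with tolerance $\eps_n/(l+2)$ and with $X=X_n$. First apply Lemma \ref{Erase} for each $B_i$, with $W=\{x_1,\dots,x_n\}$. Then apply Lemma \ref{Generic} twice, with $Q$ equal to the current partition. The first application provides a unitary $u_n$. In the second, let $Y$ consist of $x_1,\dots,x_n$ and the $xu_nx^*$ with $x\in X_n$.

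Lemma \ref{Limit} applies with $f=1$, so $C=(\bigcup_nP_n)''$ is a singular masa avoiding $(k_n,M_n)$. By the remarks opening this section, $C$ is simple, $\Puk(B_i,C)=\{1\}$, and all vectors in $H_C$ are sparse. Part 2 of Lemma \ref{Tiles} shows that $C$ is unrelated to each $B_i$.
\end{proof}

\section{Prescribing the Puk\'anszky invariant}\label{Values}
Throughout this section $N$ has a Cartan masa, or has property $\Gamma$ and a simple masa. Cartan masas are simple \cite{FM}, so there is a simple masa in either case.

Think of a partition $Q$ as known to us but not included in the masa under construction. The next lemma gives a labelling such that the labels on the two sides of a vector $q\xi q'$ reveal a prescribed random function of $(q,q')$, and almost nothing else. It is an analogue of the private simultaneous messages of Feige, Kilian and Naor \cite{FKN}. The random choice on a fine partition in its proof is the device of Ab\'ert and Weiss \cite{AW}.

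\begin{lem}\label{Message}
Let $Q$ be a partition and $\Omega$ a finite set. For distinct atoms $q,q'$ of $Q$, let $\kappa_{q,q'}=\kappa_{q',q}$ be a probability measure on $\Omega$. Let $X\subset L^2(N)$ be finite and $\delta>0$. Then there are a finite set $\Sigma$, couplings $(\pi_\omega)_{\omega\in\Omega}$ on $\Sigma$ of correlation at most $\delta$, and disjoint sets $\Delta_\omega\subset\Sigma^2$ with
$$
\pi_\omega(\Delta_\omega)\geq1-\delta,\qquad\sum_\omega|\Delta_\omega|\leq\delta|\Sigma|^2,
$$
for which the following holds. There is a sequence of labellings $(s_\alpha)_{\alpha\in\Sigma}$ of $Q$ along which $s_\alpha\to1/|\Sigma|$ weakly, each satisfying
\begin{equation}\label{Msg}
\sum_{q\neq q'}\sum_{\alpha,\beta}\Big|\nm{s_\alpha q\xi q's_\beta}^2-\nm{q\xi q'}^2\sum_\omega\kappa_{q,q'}(\omega)\pi_\omega(\alpha,\beta)\Big|\leq\delta\qquad(\xi\in X).
\end{equation}
\end{lem}
\begin{proof}
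Let $\Sigma$ be the set of \emph{tables}, that is, maps $\Omega\times\{1,\dots,L\}\to\{1,\dots,T\}$. To sample from $\pi_\omega$, choose $l\leq L$ uniformly, and take two uniformly random tables which agree at $(\omega,l)$ and are otherwise independent. For a mean zero function $\phi$ on $\Sigma$, let $\phi_l$ be its conditional expectation given the entry at $(\omega,l)$. The $\phi_l$ are orthogonal and $\int\phi(\alpha)\psi(\beta)\,d\pi_\omega=L^{-1}\sum_l\ip{\phi_l}{\psi_l}$, so the correlation is at most $1/L$. Let $\Delta_\omega$ consist of the pairs of tables which agree in exactly one place, that place having first coordinate $\omega$. The conditions on $\pi_\omega$ and $\Delta_\omega$ hold when $L\geq1/\delta$ and $T\geq|\Omega|L/\delta$.

Consider a simple graph of degree at most $d$ whose vertices are coloured by the atoms of $Q$, adjacent vertices having different colours. Make the following independent choices. Each vertex receives a uniformly random table. Each edge, with end colours $q$ and $q'$, receives a triple $(\omega,l,t)$ of independent variables, where $\omega$ has law $\kappa_{q,q'}$ and $l\leq L$ and $t\leq T$ are uniform. If the edges at a vertex have distinct values of $l$, then for each of them overwrite the entry $(\omega,l)$ of the table at that vertex by $t$. Otherwise leave that table unchanged.

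Each resulting table is uniformly distributed. For a given edge, the probability of a repeated value of $l$ at either end is at most $d^2/L$. Condition on all the $\omega$'s and $l$'s, and suppose there is no such repetition. Then the tables at the two ends share the entry belonging to this edge and are otherwise independent. Hence the joint law of the two tables is within $2d^2/L$ in $\ell^1$ of $\sum_\omega\kappa_{q,q'}(\omega)\pi_\omega$.

We now realise this procedure in $N$. In each case $d$ is fixed first, then $L$ is taken large, and then $T$. We need not arrange that $\tr(qs_\alpha)=\tr(q)/|\Sigma|$ exactly. Weak convergence gives this in the limit, and it can then be achieved by perturbations tending to zero, made inside masas containing $Q$ and the $s_\alpha$.

\emph{Suppose that $N$ has property $\Gamma$.} Use the complete graph on the atoms of $Q$. The procedure has finitely many outcomes $o$; let $\alpha_q(o)$ be the final table at $q$. The central sequence algebra of $N$ is diffuse \cite{Dix2}. So there are centralising sequences of projections $c_o\in Q'\cap N$, with $\sum_oc_o=1$, whose traces tend to the probabilities $\mathbb P(o)$. As $N$ is a factor, $c_o\to\mathbb P(o)$ weakly, and so $\nm{c_o\eta c_{o'}}^2\to\delta_{o,o'}\mathbb P(o)\nm\eta^2$ for all $\eta\in L^2(N)$. Let $s_\alpha$ be the sum of the $qc_o$ with $\alpha_q(o)=\alpha$, and discard an initial segment of the sequence.

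\emph{Suppose that $N$ has a Cartan masa.} We may assume that this masa $L^\infty(V,\lambda)$ contains $Q$, which then colours the points of $V$. Each vector $\xi$ defines a measure on $V^2$ by $\mu_\xi(U\times U')=\nm{1_U\xi1_{U'}}^2$, and its marginals are non-atomic. By \cite{FM}, there is a countable group $\Lambda$ of measure preserving Borel automorphisms of $V$ whose graphs carry every $\mu_\xi$. Choose a finite symmetric set $\Lambda_0\subset\Lambda$ whose graphs carry all but $\delta/8$ of $\mu_\xi$ for each $\xi\in X$. Join $v$ to $gv$ whenever $g\in\Lambda_0$ and the two points have different colours. This graph has degree at most $d=|\Lambda_0|$.

Take an increasing sequence of finite Borel partitions of $V$ which refine the colouring and separate points. Run the procedure with the independent choices attached to the pieces, and unordered pairs of differently coloured pieces, of the $n$-th partition. Each vertex or edge uses the choice made for the piece or pair containing it. This gives a random Borel map $\alpha_n:V\to\Sigma$. For any finite set of vertices, the joint law of their tables is that of the original procedure as soon as they and their neighbours lie in distinct pieces.

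Almost every pair of edges, with respect to $\mu_\xi\times\mu_\xi$, lies in two different $\Lambda$-orbits, so the tables on one edge are eventually independent of those on the other. By dominated convergence, the variance of
$$
\mu_\xi\{(v,v'):v,v'\text{ are adjacent, have colours }q,q',\text{ and }\alpha_n(v)=\alpha,\ \alpha_n(v')=\beta\}
$$
tends to zero, and its mean tends to the value given by the original procedure. In the same way, $\int_{\alpha_n^{-1}(\alpha)}\phi\,d\lambda\to|\Sigma|^{-1}\int\phi\,d\lambda$ in probability for each $\phi\in L^1(V)$. Choose outcomes along a subsequence for which all these convergences hold, with $\phi$ ranging over a countable dense set, and let $s_\alpha$ be the indicator function of $\alpha_n^{-1}(\alpha)$. Then $s_\alpha\to1/|\Sigma|$ weakly, and the left side of (\ref{Msg}) has upper limit at most $\delta/4+2d^2\nm\xi^2/L$.
\end{proof}

For these labellings we write $z_\omega=\sum_{(\alpha,\beta)\in\Delta_\omega}s_\alpha Js_\beta J$. These are mutually orthogonal tiles of total area at most $\delta$.

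\begin{dfn}
A \emph{system} over a partition $P$ is a finite set of \emph{cells}. A cell $c$ consists of orthogonal non-zero projections $p_c,q_c\in P$ and vectors $\xi^c_1,\dots,\xi^c_{m(c)}\in p_cL^2(N)q_c$, which may be zero. We require the projections $p_c\otimes q_c$ and $q_c\otimes p_c$, for all $c$, to be mutually orthogonal. The system is
\begin{itemize}
\item \emph{balanced} for $P$ if $\nm{p\xi^c_ap'}$ is independent of $a$, for each $c$ and all atoms $p,p'$ of $P$;
\item \emph{separated} by $Q\supset P$ if $q\xi^c_aq'\neq0$ for at most one $a$, for each $c$ and all atoms $q,q'$ of $Q$;
\item \emph{hidden} by $P$ if it is balanced for $P$ and separated by some refinement of $P$.
\end{itemize}
An \emph{$\eps$-perturbation} of a system moves each vector by less than $\eps$.
\end{dfn}

We often drop the index $c$. Separation passes to finer partitions, and balance passes to coarser partitions containing the $p_c$ and $q_c$. Suppose that a separated system is nearly balanced, in the sense that $\sum_{p,p'}|\nm{p\xi_ap'}^2-\nm{p\xi_bp'}^2|\leq\delta$ for all $a,b$. Scale each $p\xi_ap'$ down to have norm $\min_b\nm{p\xi_bp'}$. This preserves separation, makes the system balanced, and moves each vector by at most $(m\delta)^{1/2}$. We call this \emph{rebalancing}.

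\begin{lem}\label{Generate}
Suppose that a system is hidden by $P$. Let $W\subset L^2(N)$ and $X\subset H_P$ be finite, and let $\eps>0$. There are a refinement $P_1$ which is $\eps$-quiet for $X$, and an $\eps$-perturbation $(\xi^c_a)$ of the system which is hidden by $P_1$, such that:
\begin{enumerate}
\item $\dist\big(p_cwq_c,\sum_a\Span P_1\xi^c_aP_1\big)<\eps$ for each cell $c$ and each $w\in W$;
\item some tile $z$ for $P_1$, of area less than $\eps$, has $\nm{x-zx}<\eps$ for all $x\in X$.
\end{enumerate}
\end{lem}
\begin{proof}
Put a separating refinement of $P$ inside a simple masa $C$, and let $\zeta$ be cyclic for $(C\cup JCJ)''$. Enlarge this refinement to a partition $Q\subset C$ such that $W$ and the vectors of the system are very close to $H=\Span Q\zeta Q$, and each atom of $P$ dominates at least $\max_cm(c)$ atoms of $Q$. Call a pair $\gamma=(q,q')$ of atoms of $Q$ a \emph{block}, write $\eta_\gamma=q\eta q'$, and say that $\gamma$ \emph{carries} $\eta$ if $\eta_\gamma\neq0$. Every block carries $\zeta$, by cyclicity, and $H=\bigoplus_\gamma\mathbb C\zeta_\gamma$.

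Project the vectors of the system onto $H$, which preserves separation by $Q$, and rebalance for $P$. For atoms $p\leq p_c$ and $p'\leq q_c$ of $P$, the vectors $p\xi_ap'$ are now all zero or all non-zero. In the first case, divide the blocks under $(p,p')$ into $m(c)$ non-empty classes, and redefine $p\xi_ap'$ to be a vector of $H$ carried by exactly the $a$-th class, all these vectors having the same tiny norm. In the second case, add to $\xi_1$ a tiny non-zero multiple of $\zeta_\gamma$ for each unused block $\gamma$ under $(p,p')$, and rescale $p\xi_1p'$ to its former norm. In this way we obtain a balanced $\eps/2$-perturbation, lying in $H$, in which every block under a cell carries exactly one vector of that cell. Each $p_cwq_c$ is then within $\eps/2$ of a linear combination of the $(\xi^c_a)_\gamma$. Fix these combinations.

Let $\Omega$ be the set of tuples of blocks of length at most $\max_cm(c)$. For $p,p'$ as above, define probability measures on the blocks under $(p,p')$ by $\nu_a(\gamma)=\nm{(\xi_a)_\gamma}^2/\nm{p\xi_ap'}^2$. If such a block $\gamma$ carries $\xi_a$, put
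$$
\kappa_\gamma=\nu_1\times\dots\times\nu_{a-1}\times\delta_\gamma\times\nu_{a+1}\times\dots\times\nu_{m(c)},
$$
where $\delta_\gamma$ is the point mass. Give the reversed block the same measure, and choose the remaining measures in any symmetric way. The point of this definition is that
\begin{equation}\label{Private}
\sum_\gamma\nu_a(\gamma)\kappa_\gamma=\nu_1\times\dots\times\nu_{m(c)}
\end{equation}
does not depend on $a$.

Apply Lemma \ref{Message} to $X$ together with the vectors of the system, with a small $\delta$. Let $S$ be one of the resulting labellings and put $P_1=P\vee S$. We now sum (\ref{Msg}) over the blocks under each pair of atoms of $P$. Any mixture of the $\pi_\omega$ has correlation at most $\delta$, so $P\subset P_1$ is $4\delta$-quiet for $X$ by Lemma \ref{Criterion}. By (\ref{Private}), the system is nearly balanced for $P_1$, with error $2\delta$, and it is separated by $Q\vee S$. The tile $z=\sum_\omega z_\omega$ has $\nm{x-zx}^2\leq\delta\nm x^2+\delta$ for $x\in X$. Finally, if a block $\gamma'$ carries $\xi_a$, then $\kappa_{\gamma'}$ is concentrated on tuples with $a$-th entry $\omega_a=\gamma'$. Hence, for each block $\gamma$,
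$$
\Big\|\sum_{\omega:\,\omega_a=\gamma}z_\omega\xi_a-(\xi_a)_\gamma\Big\|_2^2\leq\delta\nm{\xi_a}^2+\delta .
$$
The operator applied to $\xi_a$ here is a tile for $P_1$, so has norm at most one. Rebalancing for $P_1$ therefore affects these approximations by $O(\delta^{1/2})$, and the lemma follows when $\delta$ is small enough.
\end{proof}

To obtain a masa we must keep replacing the separating partition, since it commutes with $P$. The next lemma does so, rather as shares are renewed in proactive secret sharing \cite{HJKY}.

\begin{lem}\label{Renew}
Suppose that a system is hidden by $P$. Let $Y\subset N$ and $X\subset N\cap H_P$ be finite, and let $\eps>0$. There is a refinement $P_1$ which hides an $\eps$-perturbation of the system, satisfies 2 and 3 of Lemma \ref{Generic}, and has $\nm{\E_{P_1'\cap N}(y)-\E_P(y)}<\eps$ for $y\in Y$.
\end{lem}
\begin{proof}
Let $Q$ separate the system. Apply Lemma \ref{Message} to the vectors of the system, with $\Omega=\{1,\dots,\max_cm(c)\}$, taking $\kappa_{q,q'}$ to be the point mass at $a$ whenever $q\xi^c_aq'\neq0$. Then $\nm{\xi^c_a-z_a\xi^c_a}^2\leq\delta\nm{\xi^c_a}^2+\delta$. By weak convergence, we can choose $S$ so that $Q_1=P\vee S$ has $\nm{\E_{Q_1}(y)-\E_P(y)}<\eps/2$ for $y\in Y$. The vectors $z_a\xi^c_a$ are separated by $Q_1$. For small $\delta$, rebalancing them for $P$ gives an $\eps/2$-perturbation of the system.

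Now apply Lemma \ref{Generic} to $P\subset Q_1$, with tolerance $\eps/2$, to obtain $P_1=P\vee G$. The new system is separated by $Q_1\vee G$. By (\ref{Indep1}), it is as nearly balanced for $P_1$ as we wish when $G$ is far enough along its sequence. Rebalance once more.
\end{proof}

The arrangement of the cells in the next proof is that used by White \cite{W}.

\begin{prop}\label{ValueProp}
Let $E\subset\mathbb N\cup\{\infty\}$ be non-empty, let $e\neq1$ be a projection in $N$, put $f=1-e$, and let $K:\mathbb N\to\mathbb N$ be any function. There is a singular masa $A$ containing $e$ such that:
\begin{enumerate}
\item every corner of $A$ has Puk\'anszky invariant $E$, and every vector in $H_A$ is sparse;
\item $Af$ is totally non-$\Gamma$, and avoids $(k_n,K(k_n))$ for some sequence $k_n\to\infty$;
\item if $e\neq0$, then $Ae$ and $Af$ are unrelated;
\item if $N$ has property $\Gamma$, then every corner of $Ae$ contains a non-trivial centralising sequence.
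\end{enumerate}
\end{prop}
\begin{proof}
Let $(m_n)$ be a sequence in $E$ taking every value infinitely often. Put $P_0=\mathbb C$ and $P_1=\mathbb Ce+\mathbb Cf$, begin with the empty system, and use Notation \ref{Chain}. Given $P_n$ and a system hidden by it, we carry out three steps.

\emph{Step 1.} For each unordered pair of distinct atoms of $P_n$ lying under the same atom of $P_{n-1}$, add a cell with these two projections, and call $m_n$ its \emph{target}. Give it $m_n$ zero vectors if $m_n$ is finite, and one zero vector otherwise.

Next add one vector to every cell with infinite target, as follows. Refine the separating partition so that each atom $p$ of $P_n$ dominates an atom $\hat p$ of very small trace. Delete the components $\hat p\xi_a\hat q$ of the existing vectors of the cell and rebalance; this is an arbitrarily small perturbation. Choose the new vector in the sum of the spaces $\hat pL^2(N)\hat q$ under the cell, with the norms required for balance.

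\emph{Step 2.} Apply Lemma \ref{Generate} with $X=X_n$, $W=\emptyset$ and tolerance at most $1/k_n$, obtaining a refinement $\tilde P$ and a tile $z_n$. If $N$ has property $\Gamma$, adjoin to $\tilde P$ a labelling $(s_+,s_-)$ of a separating refinement, taken from far along a centralising sequence of such labellings. We require $v_n=s_+-s_-$ to satisfy $\nm{v_nx_i-x_iv_n}<1/n$ for $i\leq n$. Along the sequence, $\nm{s_\alpha\eta s_\beta}^2\to\frac12\delta_{\alpha,\beta}\nm\eta^2$ for every $\eta$, so an arbitrarily small rebalancing keeps the system hidden.

Now pass to the coarser partition $\tilde Pe+P_nf$. It hides the system and contains $v_ne$, and $z_neJeJ$ is a tile for it. As nothing has changed under $f$, it is a $0$-quiet refinement of $P_n$ for $fX_nf$. Let $M_n$ be the larger of $K(k_n)$ and the size of $z_n$. This fixes $\eps_n$.

\emph{Step 3.} Make three more refinements, with $X=X_n$ and tolerance at most $\eps_n/3$, to reach $P_{n+1}$. The first uses Lemma \ref{Generate} with $W=\{x_1,\dots,x_n\}$. The second uses Lemma \ref{Renew} and provides a unitary $u_n$. The third uses Lemma \ref{Renew} with $Y$ consisting of $x_1,\dots,x_n$ and the $xu_nx^*$ with $x\in X_n$.

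Each perturbation can be made as small as we please. We make them summable, and so small that the finitely many strict inequalities already obtained from part 1 of Lemma \ref{Generate} remain true, with the same coefficients. Every vector of the system then converges, and these inequalities hold in the limit with $\leq$ in place of $<$. From now on $\xi^c_a$ denotes the limit, so that the number of vectors in a cell is its target.

By Lemma \ref{Limit}, $A=(\bigcup_nP_n)''$ is a singular masa, and $Af$ is totally non-$\Gamma$ and avoids $(k_n,M_n)$. This gives 2. The tiles from Step 3 show that every vector in $H_A$ is sparse. The tiles $z_neJeJ$ converge strongly to $1$ on $eH_Ae$, so 3 follows from Lemma \ref{Tiles}. For a non-zero projection $r\in Ae$, the unitaries $v_nr\in Ar$ are weakly null and centralising in $rNr$, which gives 4.

It remains to compute the multiplicities. Fix a cell $c$. A system hidden by $P_n$ satisfies
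$$
\ip{p\xi^c_aq}{\xi^c_b}=\delta_{a,b}\nm{p\xi^c_1q}^2
$$
for all projections $p,q\in P_n$. So the limit vectors satisfy this for all projections $p,q\in\bigcup_nP_n$. The subspaces $\overline{\Aa\xi^c_a}$ are therefore mutually orthogonal and isomorphic as $\Aa$-modules. By Step 3, their sum is $p_cL^2(N)q_c$. Thus $\Aa$ has uniform multiplicity, equal to the target of $c$, on the range of $p_cJq_cJ\in\Aa$. On applying $J$, the same is true for $q_cJp_cJ$. These projections add up to the projection onto $\overline{\bigcup_nH_{P_n}}=H_A$, so $\Puk(A)\subset E$.

Let $r\in A$ be a non-zero projection. As $\E_{P_{n-1}}(r)\to r$, for every large $n$ some atom $p$ of $P_{n-1}$ has $\tr(rp)>\tr(p)/2$. Because of the labellings in Step 3, the atoms of $P_n$ under $p$ have trace at most $\tr(p)/2$, so $r$ meets two of them. Hence $rp_cL^2(N)q_cr\neq0$ for a cell $c$ with target $m_n$, and $m_n\in\Puk(Ar)$. Therefore $\Puk(Ar)=E$.
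\end{proof}

\section{Continuous paths of singular masas}\label{Paths}
We can now prove our main results, the first of which contains Theorem \ref{Intro}. Taking $N=R$ and $E=\{1\}$ in it recovers \cite[Theorem 5.1]{SW}.

\begin{thm}\label{Main}
Let $N$ and $E$ satisfy one of the conditions (a)--(d) of Theorem \ref{Intro}. There are masas $A(t)$ in $N$, for $t\in[0,1]$, such that:
\begin{enumerate}[(i)]
\item $\dit(A(s),A(t))=O(|s-t|^{1/2})$;
\item $\Puk(A(t))=E$ for all $t$;
\item $A(t)$ is singular for all $t$;
\item $A(s)$ and $A(t)$ are not conjugate when $s\neq t$.
\end{enumerate}
In case (d) we can also arrange that $\Gamma(A(t))=t$ for all $t$.
\end{thm}

\begin{thm}\label{Connected}
Let $N$ be any separable \IIi factor, and suppose that $E=\{1\}$ or $\infty\in E$. Let $B_1$ and $B_2$ be singular masas in $N$ with Puk\'anszky invariant $E$. There is a path satisfying (i)--(iii) above, with $A(0)=B_1$ and $A(1)=B_2$, such that $A(s)$ and $A(t)$ are not conjugate whenever $0<|s-t|<1$.
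\end{thm}

We first extend Proposition \ref{SimpleProp} to sets containing $\infty$.

\begin{lem}\label{Partner}
Let $B_1,\dots,B_l$ be masas in $N$, where $l\geq1$. Suppose either that they are all simple and $E=\{1\}$, or that $\infty\in E$. There is a singular masa $C$, all of whose corners have invariant $E$, which is unrelated to each $B_i$ and has $\Puk(B_i,C)\subset E$.
\end{lem}
\begin{proof}
The first case is Proposition \ref{SimpleProp}, so let $\infty\in E$. Take $R\subset N$ from Theorem \ref{Coarse} and put $H=L^2(N)\ominus L^2(R)$. Let $K(k)$ bound the sizes of the tiles $z_k$ given by Lemma \ref{Tiles} for the masas $B_i$. Apply Proposition \ref{ValueProp} in $R$, with $e=0$, to obtain a singular masa $C$ of $R$. Since $H$ is coarse, tiles for $C$ whose areas tend to zero converge strongly to $0$ on $H$.

Let $w\in N$ be a unitary normalising $C$. For any partition $P\subset C$, the vector $w-\E_R(w)\in H$ is fixed by the tile $\sum_p(wpw^*)JpJ$, summed over the atoms of $P$. This has area $\sum_p\tr(p)^2$, which can be arbitrarily small. So $w\in R$, and hence $w\in C$. Thus $C$ is a singular masa in $N$. As such it still avoids $(k_n,K(k_n))$ and has non-zero sparse vectors in each corner, so it is unrelated to each $B_i$.

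The commutant of a normal representation of a type \IIi algebra is of type II, and a finite type I algebra has no unital subalgebra of type II. Applying this to $R\overline\otimes B_i^{\mathrm{op}}$ and to $R\overline\otimes R^{\mathrm{op}}$, we see that $\Puk(B_i,C)=\{\infty\}$ and that $(C\cup JCJ)''$ has uniform infinite multiplicity on $H$. By part 1 of Lemma \ref{Tiles}, applied in $R$, there are tiles converging strongly to $1$ on $L^2(R)\ominus L^2(C)$ and to $0$ on $H$. So the projections onto these two summands of $H_C$ lie in $(C\cup JCJ)''$. The invariant of each corner of $C\subset N$ therefore lies between $E$ and $E\cup\{\infty\}=E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Connected}]
Apply Lemma \ref{Partner} to $B_1,B_2$ to obtain $C$, and then to $B_1,B_2,C$ to obtain $D$. Let $(A_0,A_1)$ be one of the pairs $(B_1,C)$, $(C,D)$ and $(D,B_2)$. By (\ref{Sum}), $\Puk(A_0\oplus A_1)=E$.

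The masa $A_0\oplus A_1$ is also singular. Indeed, let $w$ be a unitary normalising it, and put $e=1\oplus0$. If $ew^*(1-e)w$ were non-zero, then $w$ would carry a corner of $A_0$ onto a corner of $A_1$. These masas are unrelated, so $e\leq w^*ew$, and equality follows by comparing traces. Thus $w$ is diagonal, and lies in $A_0\oplus A_1$ by the singularity of $A_0$ and $A_1$.

The path from $A_0$ to $A_1$ in Lemma \ref{Slide} therefore consists of singular masas with invariant contained in $E$. Each of them is $B_1$ or $B_2$, or has a corner isomorphic to a corner of $C$ or $D$, so its invariant is exactly $E$. Concatenate the three paths. By (\ref{GammaC}), and the same formula with $A_0$ and $A_1$ interchanged, the pair of conjugacy invariants $(\Gamma_C,\Gamma_D)$ takes the values $(t,0)$, $(1-t,t)$ and $(0,1-t)$ on the three pieces. It goes once round a triangle, and so distinguishes any two points of the path other than its two ends.
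\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
In cases (a) and (b), Lemma \ref{Partner} provides a singular masa with invariant $E$. Join it to itself by Theorem \ref{Connected}, and reparametrise the first half of this path.

The hypotheses of (c) and (d) pass to $\mathbb M_2(N)$. Apply Proposition \ref{ValueProp} there, with $e=0\oplus1$. It gives a singular masa $A_0\oplus A_1$, all of whose corners have invariant $E$, such that $A_0$ and $A_1$ are unrelated. The path of Lemma \ref{Slide} satisfies (i)--(iii), and (iv) holds because $\Gamma_{A_1}(A(t))=t$ by (\ref{GammaC}). In case (d), $A_0$ is totally non-$\Gamma$ and every corner of $A_1$ contains a non-trivial centralising sequence. Hence $\Gamma(A(t))=t$ by \cite[Lemma 4.2]{SW}.
\end{proof}

\end{document}
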